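\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\SetKw{AND}{and}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\qed}{\hfill $\Box$ \bigbreak}
\newenvironment{proof}{\noindent {\bf Proof.}}{\qed}

\title{{\bf Graph Exploration under a Distance Constraint:\\ A Short Proof of the Penalty Lower Bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
An agent placed at a node $s$ of an unknown graph $G=(V,E)$ must traverse every edge, following a deterministic algorithm. In \emph{distance-constrained exploration}, the edges already traversed must at all times contain a path of length at most $(1+\alpha)r$ from the agent to $s$, where $r$ is the eccentricity of $s$ and $\alpha>0$ is a constant. The \emph{penalty} is the total number of moves minus $|E|$.

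Devismes, Dieudonn\'e and Labourel~\cite{DDL} proved that, for all $\alpha>0$ and $r\geq 6$, every algorithm has penalty $\Omega\big(|V|^2/((1+\alpha)r)^2\big)$ on arbitrarily large graphs. Their proof keeps rewiring a layered graph during the execution, and then shrinks it by means of edge colorings.

In this paper, we give a short and self-contained proof of their theorem. Our adversary only adds edges, and it sends the agent one level farther from $s$ whenever a new port is tried. The argument covers every $r\geq 4$ and improves the bound by a factor of order $r$. We also observe, by giving a simple algorithm, that the new bound is optimal up to a factor depending only on $\alpha$, provided that $\alpha r\geq 1$ and the graph is large compared with $r$.

\vspace*{0.5cm}

\noindent{\bf Keywords:} graph exploration, mobile agent, distance constraint, lower bound.
\end{abstract}

\section{Introduction}

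\subsection{Background}

A robot that maps an unknown network may have to stay within reach of its base, for instance so that it can be recalled at short notice. As it can only rely on the routes it has already seen, a place that is in fact close to the base may look too remote to be entered safely. The robot then has to turn back, and so it wastes moves. This paper is about a simple explanation of why many moves must be wasted in this way.

\subsection{Model and Problem Definition}\label{sec:model}

We work in the model of~\cite{DDL}, which formalizes a task due to Duncan, Kobourov and Kumar~\cite{DKK}. The network is a finite, simple, connected, undirected graph $G=(V,E)$. Its nodes carry distinct positive integer labels, and the edges at a node $v$ are numbered there by \emph{ports} $0,\dots,{\tt deg}(v)-1$. The agent starts at the \emph{source node} $s$, whose label $l_s$ and degree it sees. In one \emph{move}, it leaves its node by a port of its choice, and sees the label, the degree and the entry port of the node it reaches. Its \emph{memory} is the list of all its choices and observations so far. An algorithm is a deterministic rule that, given the memory, either selects the next port or stops.

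The visited nodes and the traversed edges form the \emph{explored graph}. Let $r$ be the eccentricity of $s$ in $G$, that is, the largest distance between $s$ and a node, and let $\alpha$ be a positive real. Both are known to the agent. Throughout the paper, we write
\[
L=\lfloor(1+\alpha)r\rfloor\geq r .
\]
An algorithm solves \emph{distance-constrained exploration} for the instance $(G,l_s,\alpha)$ if it stops with all the edges traversed, and if the distance \emph{in the explored graph} between the agent and $s$ never exceeds $L$. The set of instances with parameters $\alpha$ and $r$ is denoted by $\mathcal{I}(\alpha,r)$.

The \emph{penalty} of the algorithm on an instance is its number of moves minus $|E|$. Call a move \emph{repeated} if its edge was traversed earlier, in either direction. Exactly $|E|$ moves are not repeated, so the penalty is the number of repeated moves.

\subsection{Our Results}\label{sec:results}

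The main theorem of Devismes, Dieudonn\'e and Labourel (Theorem~3.1 in the arXiv version of~\cite{DDL}) says the following. For every $\alpha>0$, all integers $r\geq 6$ and $k>1$, and every algorithm that solves all the instances of $\mathcal{I}(\alpha,r)$, one of these instances has $|V|\geq k$ and forces a penalty of at least
\begin{equation}\label{eq:old}
\left(\frac{|V|}{16(2L+3)}\right)^2 .
\end{equation}
We give a short proof of this theorem, which uses no outside result. In fact, it works for every $r\geq 4$ and yields the larger penalty $r|V|^2/(72L^2)$ (Theorem~\ref{theo:lower} and Corollary~\ref{cor:old}).

As a complement, on which that proof does not depend, we show that a penalty of at most $4|V|^2/(\alpha r)+4L|V|$ can be guaranteed when $\alpha r\geq 1$ (Theorem~\ref{theo:upper}). For fixed $\alpha$ and $r\geq\max(4,1/\alpha)$, the optimal worst-case penalty on graphs of order at most $n$ is therefore $\Theta(n^2/r)$ as soon as $n\geq 8L^2$. In this range, this answers the question on the optimal penalty that closes~\cite{DDL}.

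\subsection{Related Work}

The number of moves needed to traverse all the edges of an unknown labeled graph was studied, for directed graphs, by Deng and Papadimitriou~\cite{DP} and by Albers and Henzinger~\cite{AH}. For undirected graphs and an agent that moves freely, Panaite and Pelc~\cite{PP} achieved a penalty of $\mathcal{O}(|V|)$. A common scheme in these papers is to follow unexplored edges until the agent is stuck, and then to relocate it. Our algorithm in Section~\ref{sec:upper} builds on this scheme.

Constraints on the moves appear in the work of Betke, Rivest and Singh~\cite{BRS}, where the agent must periodically come back to $s$ to refuel. Arbitrary graphs were then handled in~\cite{ABRS,AK}. Duncan et al.~\cite{DKK} reached $\mathcal{O}(|E|)$ moves, for fixed $\alpha$, under a fuel, rope or distance constraint. They asked whether the guarantee of Panaite and Pelc survives the fuel and distance constraints.

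The closest work to ours is~\cite{DDL}, which answers both questions negatively. Its argument for the fuel constraint is already short, and we do not revisit it. Its argument for the distance constraint is the only earlier proof of~\eqref{eq:old} that we know of. It starts from a stack of regular bipartite graphs in which most edges are subdivided by gadget nodes. During the execution, an adversary swaps ports, swaps edges and relocates gadgets so as to drive the agent down the stack. A second stage then merges gadgets, using K\"onig's edge-coloring theorem, to reduce the number of nodes.

Three ideas in our proof come from~\cite{DDL}: driving the agent down a sequence of levels, comparing the numbers of downward and upward moves, and setting the eccentricity with an unseen central node that carries a tail. Revealing an input only as it is queried is a standard adversary technique. Counting disjoint neighborhoods along a path is the classical way to bound the diameter of a graph by its minimum degree, see Erd\H{o}s, Pach, Pollack and Tuza~\cite{EPPT}. Our contribution is an adversary rule under which \emph{every} new edge is traversed downward. It removes the need for the regular layers, the gadgets, the three rewiring operations and the merging stage.

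\section{Preliminaries}\label{sec:preli}

A port at a visited node is \emph{free} if it does not belong to an edge of the explored graph. A visited node is \emph{open} if it has a free port, and \emph{full} otherwise. A full node stays full. The \emph{closed neighborhood} of a node consists of this node and its neighbors. We need only one fact about graphs.

\begin{lemma}\label{lem:disjoint}
In a connected graph, two nodes whose distances from some node $v$ differ by at least $3$ have disjoint closed neighborhoods.
\end{lemma}

\begin{proof}
Two nodes whose closed neighborhoods meet are at distance at most $2$ from each other, so their distances from $v$ differ by at most $2$.
\end{proof}

\section{Impossibility Result for Distance-constrained Exploration}\label{sec:imp}

We first describe the idea of the proof, and then give it in full.

\subsection{Overview of the Proof}

\subsubsection{In a Nutshell}

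The adversary does not choose a graph in advance. It tells the agent that every node has degree $d$, and decides where a port leads only when the agent takes it. The nodes are arranged in levels, and a free port always turns out to lead one level down. Every upward move is then repeated. The agent may not go below level $L$, so it moves up almost as often as it moves down: it pays about one unit of penalty per explored edge.

\subsubsection{Under the Hood}

Two things have to be checked. First, the adversary must create few nodes. A node with a free port has fewer than $d$ neighbors, so among any $d$ open nodes of the next level, one can receive the new edge. Hence $d$ open nodes per level are enough.

Second, the answers must fit a graph in which $s$ has eccentricity $r$, although the explored graph may be much deeper. When the adversary stops, it joins all the open nodes to one new node. This makes all distances small, provided that every node is close to an open node. For example, as long as at most $d$ nodes are full, each full node has an open neighbor, and it takes more than $d^2/2$ edges to fill $d+1$ nodes. This already gives a penalty of about $d^2/2$ with $\mathcal{O}(Ld)$ nodes, which is a bound of the form~\eqref{eq:old}. For larger $r$, an open node at distance about $r/2$ is close enough. The adversary can then let $\Theta(rd)$ nodes become full, whence the extra factor $r$.

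\subsection{Formal Proof}\label{sec:formal}

Fix a real $\alpha>0$, an integer $r\geq 4$, an algorithm $A$ and an even integer $d>2L+2$. Let $q=\lfloor (r+2)/6\rfloor\geq 1$ and $m=qd^2/2$. Note that
\begin{equation}\label{eq:q}
q+3\;\leq\; 6q-2\;\leq\; r\;\leq\; 6q+3\;\leq\; 9q .
\end{equation}

Algorithm~\ref{alg:adv} simulates $A$ while building the explored graph $H$. Each node is created with a level, an unused label and $d$ free ports, and is shown to the agent as a node of degree $d$. All edges join consecutive levels. A move is \emph{downward} if it increases the level, and \emph{upward} otherwise.

\medskip
\begin{algorithm}[H]
\caption{Function {\tt Adversary}}\label{alg:adv}
\small
$H:=$ a single node $s$, of level $0$; $v:=s$\;
\While{fewer than $m$ moves were upward \AND $v$ has level at most $L$ \AND $A$ selects a port $p$ at $v$\label{line:while}}{
  \If{$p$ is free}{
    $i:=$ the level of $v$\;
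    \eIf{level $i+1$ has fewer than $d$ open nodes}
      {$w:=$ a new node of level $i+1$\;\label{line:new}}
      {$w:=$ an open node of level $i+1$ that is not adjacent to $v$\;\label{line:old}}
    add the edge $\{v,w\}$ to $H$, using port $p$ at $v$ and any free port at $w$\;
  }
  move the agent through port $p$; $v:=$ the node reached\;
}
\Return $H$\;
\end{algorithm}
\medskip

Line~\ref{line:old} can always be executed: there are at least $d$ open nodes to choose from, and $v$, having a free port, has fewer than $d$ neighbors. The graph $H$ is simple and connected. The next two lemmas do not assume that $A$ is correct.

\begin{lemma}\label{lem:adv}
Function {\tt Adversary} terminates, and the following properties then hold:
\begin{enumerate}
\item Every upward move was repeated.
\item Each level has at most $d$ open nodes, and $H$ has at least one open node.
\item $H$ has fewer than $q(d+1)$ full nodes.
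\item Every node of $H$ is within distance $3q-2$ of an open node.
\end{enumerate}
\end{lemma}

\begin{proof}
The level of the agent is the number of downward moves minus the number of upward moves, and it never exceeds $L+1$. So there are at most $m$ upward moves and at most $m+L+1$ downward moves, and the function terminates. Each edge is traversed downward as soon as it is created, which gives the first property.

A node is added to a level only when this level has fewer than $d$ open nodes. Moreover, $s$ is initially open, and some node is open after each addition of an edge: node $w$ if line~\ref{line:new} was used, and the $d-1$ other open nodes of level $i+1$ if line~\ref{line:old} was used. This proves the second property.

The graph $H$ has at most $m+L+1$ edges, so its degrees sum to at most $qd^2+2L+2<qd(d+1)$. Since full nodes have degree $d$ in $H$, the third property follows.

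Finally, suppose that all the nodes within distance $3q-2$ of some node $x$ are full. A shortest path from $x$ to an open node then contains $q$ nodes at distances $0,3,\dots,3q-3$ from $x$. The closed neighborhood of each of them consists of $d+1$ full nodes, and these neighborhoods are disjoint by Lemma~\ref{lem:disjoint}. This contradicts the third property.
\end{proof}

We now complete $H$ into a valid instance.

\begin{lemma}\label{lem:complete}
There is an instance $(G,l_s,\alpha)$ of $\mathcal{I}(\alpha,r)$ on which the execution of $A$ begins with the simulated moves. The graph $G$ contains $H$ and has between $d$ and $d+r$ additional nodes.
\end{lemma}

\begin{proof}
Add to $H$ new nodes $h_1,\dots,h_d$, and join $h_1$ to $h_2,\dots,h_d$. Join each open node of $H$ to $h_1,\dots,h_j$ through its free ports, where $j\geq 1$ is the number of these ports. By Lemma~\ref{lem:adv}, every node is now within distance $3q-1$ of $h_1$, and thus within distance $6q-2\leq r$ of $s$. Let $\delta<r$ be the distance from $s$ to $h_1$, and attach to $h_1$ a path of $r-\delta$ new nodes. In the resulting simple graph $G$, the eccentricity of $s$ is exactly $r$. Give the new nodes unused labels and arbitrary port numbers.

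In $G$, each node of $H$ has its announced label and degree $d$, and each edge of $H$ has its announced ports. Since $A$ is deterministic, an induction on the number of moves shows that the agent has the same position and the same memory in $G$ as in the simulation.
\end{proof}

The lower bound follows by asking why the simulation ended.

\begin{theorem}\label{theo:lower}
Let $\alpha>0$ be a real, let $r\geq 4$ be an integer, and let $A$ be an algorithm that solves distance-constrained exploration on $\mathcal{I}(\alpha,r)$. For every even integer $d>2L+2$, there is an instance $(G=(V,E),l_s,\alpha)$ of $\mathcal{I}(\alpha,r)$ with $d\leq|V|\leq 2Ld$ on which the penalty of $A$ is at least
\[
\frac{rd^2}{18}\;\geq\;\frac{r|V|^2}{72L^2}.
\]
\end{theorem}

\begin{proof}
Take the instance of Lemma~\ref{lem:complete}. After the simulated moves, the explored graph is $H$. As $A$ respects the distance constraint on this instance and the edges of $H$ join consecutive levels, the agent has never been at level $L+1$. As $H\neq G$, the exploration is not over, so $A$ selects a further port. Hence the test at line~\ref{line:while} failed because $m$ upward moves had been made. They were all repeated, so the penalty is at least $m=qd^2/2\geq rd^2/18$, by~\eqref{eq:q}.

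The graph $H$ has at most $L+1$ levels. Counting the open, full and additional nodes, we get
\[
d\;\leq\;|V|\;\leq\;(L+1)d+q(d+1)+(d+r)\;\leq\;(L+q+3)d\;\leq\;2Ld,
\]
where we used $q+r\leq 2L<d$ and $q+3\leq r\leq L$.
\end{proof}

Taking $d\geq k$ and noting that $r/(72L^2)\geq 1/(18L^2)>1/(16(2L+3))^2$, we recover the theorem of~\cite{DDL}, now including $r=4$ and $r=5$.

\begin{corollary}\label{cor:old}
Let $\alpha$, $r$ and $A$ be as in Theorem~\ref{theo:lower}. For every integer $k$, some instance of $\mathcal{I}(\alpha,r)$ with $|V|\geq k$ forces on $A$ a penalty of at least $\left(\frac{|V|}{16(2\lfloor(1+\alpha)r\rfloor+3)}\right)^2$. In particular, the penalty of $A$ on $\mathcal{I}(\alpha,r)$ is not in $\mathcal{O}(|V|)$.
\end{corollary}

\section{Matching Upper Bound for Distance-constrained Exploration}\label{sec:upper}

We now show that a more elaborate adversary could not improve the dependence on $r$. The reason is that Lemma~\ref{lem:disjoint} also helps the agent: by walking only on nodes that have many explored edges, it cannot get far from where it started.

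Assume that $\alpha r\geq 1$ and let $c=\lfloor(\alpha r+2)/3\rfloor\geq 1$, so that $3c-2\leq\alpha r<3c+1\leq 4c$. In Algorithm~\ref{alg:up}, $H$ always denotes the current explored graph. An iteration of the outer loop is called a \emph{phase}.

\medskip
\begin{algorithm}[H]
\caption{Procedure {\tt Explore}}\label{alg:up}
\small
\While{$H$ has an open node}{
  $u:=$ an open node closest to $s$ in $H$; $N:=$ the number of nodes of $H$\;
  go to $s$ and then to $u$, along shortest paths of $H$\;\label{line:reloc}
  \While{the current node $v$ is open \AND $H$ has $N$ nodes}{
    leave $v$ by a free port; $w:=$ the node reached\;\label{line:fresh}
    \If{$w$ has fewer than $N/c$ neighbors in $H$}{go back to $v$\;\label{line:back}}
  }
}
\end{algorithm}
\medskip

\begin{theorem}\label{theo:upper}
Let $\alpha>0$ be a real and let $r$ be an integer with $\alpha r\geq 1$. Procedure {\tt Explore} solves distance-constrained exploration on $\mathcal{I}(\alpha,r)$ with a penalty of at most $\frac{4|V|^2}{\alpha r}+4L|V|$.
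\end{theorem}

\begin{proof}
Each phase executes line~\ref{line:fresh} at least once, and each such execution explores a new edge. So the procedure stops. No node is then open, and $H=G$ because $G$ is connected.

Let us check the distance constraint. Consider, at the start of a phase, a shortest path of $G$ from $s$ to an open node. The edges preceding the first open node of this path are all explored. Hence $u$ is within distance $r$ of $s$ in $H$. So, if the constraint holds before line~\ref{line:reloc}, then this line preserves it and takes at most $L+r\leq 2L$ moves.

Now consider the start of an iteration of the inner loop. If we discard the round trips ended by line~\ref{line:back}, the moves made since line~\ref{line:reloc} form a walk from $u$ to $v$. All the nodes of this walk, except possibly $u$, have at least $N/c$ neighbors in $H$. Suppose that $v$ is at distance at least $r+3c-2$ from $s$ in $H$. Then the walk contains $c$ nodes at distances $r+1,r+4,\dots,r+3c-2$ from $s$, none of which is $u$. Their closed neighborhoods in $H$ have more than $N/c$ nodes each and are disjoint by Lemma~\ref{lem:disjoint}. This is impossible, as $H$ has $N$ nodes. Thus $v$ is within distance $r+3c-3$ of $s$, and $w$ is within distance $r+3c-2\leq L$.

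It remains to count the repeated moves, which occur only at lines~\ref{line:reloc} and~\ref{line:back}. A phase ends when the edge just explored has revealed a new node or has made the agent's node full. Each of these events happens at most once per node. So there are at most $2|V|$ phases, and line~\ref{line:reloc} accounts for at most $4L|V|$ moves. The agent goes back from a node $w$ only when the degree of $w$ in $H$ has just increased to a value below $|V|/c$. So line~\ref{line:back} accounts for at most $|V|^2/c\leq 4|V|^2/(\alpha r)$ moves.
\end{proof}

Together, the two theorems give the order of the optimal penalty.

\begin{corollary}\label{cor:tight}
Let $\alpha>0$ be a real, and let $r\geq\max(4,1/\alpha)$ and $n\geq 8L^2$ be integers. Among the algorithms that solve distance-constrained exploration on $\mathcal{I}(\alpha,r)$, let $P$ be the smallest worst-case penalty on instances with at most $n$ nodes. Then
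\[
\frac{1}{288(1+\alpha)^2}\cdot\frac{n^2}{r}\;\leq\;P\;\leq\;\left(\frac{4}{\alpha}+\frac12\right)\cdot\frac{n^2}{r}.
\]
\end{corollary}

\begin{proof}
The even integer $d=2\lfloor n/(4L)\rfloor$ satisfies $d\geq 4L>2L+2$, $2Ld\leq n$ and $d\geq n/(4L)$. So Theorem~\ref{theo:lower} gives $P\geq rn^2/(288L^2)$, and the lower bound follows from $L\leq(1+\alpha)r$. The upper bound follows from Theorem~\ref{theo:upper}, since $4Ln\leq n^2/(2L)\leq n^2/(2r)$.
\end{proof}

\section{Conclusion}

The lower bound of Devismes, Dieudonn\'e and Labourel follows from a single adversary rule, which sends every new edge one level down, together with a count of the nodes that have no free port left. The resulting penalty, of order $n^2/r$ for fixed $\alpha$, is optimal in the range of Corollary~\ref{cor:tight}.

Our two bounds do not match in their dependence on $\alpha$, and we have not determined the optimal penalty when $n$ is small compared with $L^2$. The eccentricities $r=2$ and $r=3$ are also outside the scope of our lower bound.

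\begin{thebibliography}{9}

\bibitem{AH}
S.~Albers and M.~R. Henzinger.
\newblock Exploring unknown environments.
\newblock {\em SIAM Journal on Computing}, 29(4):1164--1188, 2000.

\bibitem{ABRS}
B.~Awerbuch, M.~Betke, R.~L. Rivest, and M.~Singh.
\newblock Piecemeal graph exploration by a mobile robot.
\newblock {\em Information and Computation}, 152(2):155--172, 1999.

\bibitem{AK}
B.~Awerbuch and S.~G. Kobourov.
\newblock Polylogarithmic-overhead piecemeal graph exploration.
\newblock In {\em Proceedings of COLT 1998}, pages 280--286, 1998.

\bibitem{BRS}
M.~Betke, R.~L. Rivest, and M.~Singh.
\newblock Piecemeal learning of an unknown environment.
\newblock {\em Machine Learning}, 18(2--3):231--254, 1995.

\bibitem{DP}
X.~Deng and C.~H. Papadimitriou.
\newblock Exploring an unknown graph.
\newblock {\em Journal of Graph Theory}, 32(3):265--297, 1999.

\bibitem{DDL}
S.~Devismes, Y.~Dieudonn\'e, and A.~Labourel.
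\newblock Graph exploration: The impact of a distance constraint.
\newblock In {\em Proceedings of ICALP 2025}, volume 334 of {\em LIPIcs}, article 68, 2025.
\newblock Also arXiv:2410.13386.

\bibitem{DKK}
C.~A. Duncan, S.~G. Kobourov, and V.~S.~A. Kumar.
\newblock Optimal constrained graph exploration.
\newblock {\em ACM Transactions on Algorithms}, 2(3):380--402, 2006.

\bibitem{EPPT}
P.~Erd\H{o}s, J.~Pach, R.~Pollack, and Z.~Tuza.
\newblock Radius, diameter, and minimum degree.
\newblock {\em Journal of Combinatorial Theory, Series B}, 47(1):73--79, 1989.

\bibitem{PP}
P.~Panaite and A.~Pelc.
\newblock Exploring unknown undirected graphs.
\newblock {\em Journal of Algorithms}, 33(2):281--295, 1999.

\end{thebibliography}

\end{document}
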